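\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cross}{\operatorname{cr}}

\title{Separable pairs and connected inseparable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two vertices separable if deleting at most $k$ other vertices disconnects them. We prove that a graph on $n\geq k$ vertices has at least $\frac12\big((n-k)^2-\sum_B(|B|-k)^2\big)$ separable pairs, where $B$ ranges over its $(k+1)$-blocks.

It follows that, for every $m\geq k$, average degree $m+k-1$ forces a vertex with $m$ neighbours no two of which are separable. The case $m=k$ answers, for average degree, a question of Carmesin, Diestel, Hamann and Hundertmark about connected inseparable sets. We also find the exact number of edges that forces a connected inseparable set of any given size above $k$.
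\end{abstract}

\section{Introduction}
A graph with many edges must be highly connected somewhere. The best known statement of this kind is Mader's theorem~\cite{Mader72} that average degree $4k$ forces a $(k+1)$-connected subgraph. This paper concerns a notion of a highly connected piece, also first studied by Mader~\cite{Mader78}, in which connectivity is measured in the whole graph.

Throughout, $k$ is a positive integer. Two vertices of a graph $G$ are \emph{separable} if they lie in different components of $G-S$ for some set $S$ of at most $k$ other vertices. By Menger's Theorem, two vertices fail to be separable exactly when they are adjacent or are joined by $k+1$ internally disjoint paths. A set of vertices is \emph{inseparable} if it contains no separable pair, and \emph{connected} if it induces a connected subgraph. A \emph{$(k+1)$-block}, or simply a \emph{block}, is a maximal inseparable set with at least $k+1$ vertices. Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} showed that these blocks are arranged in a tree-like way, as the classical blocks of a graph are. Wei{\ss}auer~\cite{Weissauer} described the structure of graphs that have none.

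The extremal theory of blocks was developed by Carmesin, Diestel, Hamann and Hundertmark~\cite{CDHH}. They showed that a block is forced by minimum degree $2k$, and also by average degree $3k$. They constructed graphs with no block whose average degree tends to $2k-1$. A block can draw all of its connectivity from outside, and may even be an independent set. Their proofs, however, always produce connected sets, which led them to the following problem.

\begin{problem}[{\cite[Problem 1]{CDHH}}]\label{prob:connected}
Suppose that a lower bound on the minimum or average degree forces a $(k+1)$-block. Must the same bound force a connected inseparable set of at least $k+1$ vertices?
\end{problem}

Very recently, Devine~\cite{Devine} proved a sharp bound on the number of edges of a graph with no block. It shows that, for $k\geq 2$, the least average degree forcing a block is $2k-1$. The question of connectedness is raised again in~\cite[Problem 7.2]{Devine}. These results place the average degree needed for a connected inseparable set between $2k-1$ and $3k$.

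We show that the answer to Problem~\ref{prob:connected} is yes for average degree. The set can be chosen to have a spanning star, and the result extends to inseparable sets of every larger size.

\begin{theorem}\label{thm:star}
Let $m\geq k$, and let $G$ be a graph on $n\geq k$ vertices with
\[
e(G)>\binom k2+\frac{(m+k-1)(n-k)}{2}.
\]
Then some vertex of $G$, together with $m$ of its neighbours, forms an inseparable set. In particular, this holds whenever $G$ has average degree at least $m+k-1$.
\end{theorem}

For all $m\geq k\geq 2$, no smaller average degree forces an inseparable set of $m+1$ vertices, connected or not (see Section~\ref{sec:exact}). For comparison, it is proved in~\cite{CDHH} that minimum degree $\delta\geq 2k$ gives a connected inseparable set of at least $\delta+1-k$ vertices. By Theorem~\ref{thm:star}, \emph{average} degree $d\geq 2k-1$ gives one with $\lfloor d\rfloor+2-k$ vertices. We do not resolve the minimum degree half of Problem~\ref{prob:connected}, where even the threshold for forcing a block is unknown.

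The graphs we must deal with may have many large blocks, each inducing few edges. So we need an inequality that holds for all graphs and takes account of their blocks. The following is our main tool.

\begin{theorem}\label{thm:pairs}
Let $G$ be a graph on $n\geq k$ vertices, with blocks $B_1,\dots,B_r$. Then the number of separable pairs in $G$ is at least
\[
\frac12\Big((n-k)^2-\sum_{i=1}^r(|B_i|-k)^2\Big).
\]
\end{theorem}

Equality holds when $G$ consists of $K_k$ completely joined to disjoint cliques of arbitrary sizes. The case $r=0$ is the setting of~\cite{Devine}, and the threshold $2k-1$ that it yields for blocks is due to Devine.

We apply Theorem~\ref{thm:pairs} through the following consequence. For a graph $H$ and $X\subseteq V(H)$, let $e_H(X)$ be the number of edges of $H$ with at least one end in $X$.

\begin{theorem}\label{thm:edges}
Let $G$ be a graph on $n\geq k$ vertices, with blocks $B_1,\dots,B_r$. There are disjoint sets $X_i\subseteq B_i$ with $|X_i|=|B_i|-k$ and $\sum_i|X_i|\leq n-k$ such that
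\[
e(G)\leq \binom k2+\sum_{i=1}^r e_{G[B_i]}(X_i)+\Big(k-\frac12\Big)\Big(n-k-\sum_{i=1}^r|X_i|\Big).
\]
\end{theorem}

The only edges on the right-hand side are edges inside blocks, although the vertices of $X_i$ may have many neighbours elsewhere. This lets us study one block at a time. The rest of the introduction gives three applications. Theorems~\ref{thm:pairs} and~\ref{thm:edges} are then proved in Sections~\ref{sec:prelim}--\ref{sec:proof}, using nothing beyond linear algebra.

\subsection{Application: inseparable stars}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Suppose there is no such vertex. Then every $G[B_i]$ has maximum degree at most $m-1$. Take the sets $X_i$ from Theorem~\ref{thm:edges}. Since $|B_i\setminus X_i|=k$,
\[
2e_{G[B_i]}(X_i)=\sum_{v\in X_i}\big(|N(v)\cap B_i|+|N(v)\cap (B_i\setminus X_i)|\big)\leq (m-1+k)|X_i|.
\]
Also $2k-1\leq m+k-1$. Theorem~\ref{thm:edges} therefore gives $e(G)\leq\binom k2+(m+k-1)(n-k)/2$, a contradiction.

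If the average degree is at least $m+k-1$, then $e(G)\geq (m+k-1)n/2$. This exceeds the stated bound because $(m+k-1)k/2>\binom k2$.
\end{proof}

\subsection{Application: exact extremal numbers}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $m,n\geq k\geq 2$. The maximum number of edges in an $n$-vertex graph with no connected inseparable set of more than $m$ vertices is
\begin{enumerate}[(i)]
\item $\binom k2+\lfloor (k-\frac12)(n-k)\rfloor$, if $m=k$;
\item $\binom k2+k(n-k)+q\binom{m-k}2+\binom \ell2$, if $m>k$ and $n-k=q(m-k)+\ell$ with $0\leq \ell<m-k$.
\end{enumerate}
The maximum is the same if the word ``connected'' is removed.
\end{theorem}

\begin{proof}
We first give graphs of these sizes with no inseparable set of more than $m$ vertices. Both start from a clique $Z$ of order $k$.

For (i), fix distinct $z_1,z_2\in Z$. Add $\lfloor (n-k)/2\rfloor$ disjoint edges $uv$ on new vertices, joining $u$ to $Z\setminus\{z_1\}$ and $v$ to $Z\setminus\{z_2\}$. If $n-k$ is odd, add one more vertex and join it to $Z\setminus\{z_1\}$. Each new vertex has degree at most $k$, so it is separable from all of its non-neighbours. Hence an inseparable set of more than $k$ vertices would be the closed neighbourhood of some $u$ or $v$. But the closed neighbourhood of $u$ contains the separable pair $v,z_2$, and that of $v$ contains the separable pair $u,z_1$.

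For (ii), join $Z$ completely to $q$ cliques of order $m-k$ and one clique of order $\ell$, all disjoint. The set $Z$ separates these cliques from each other, so inseparable sets have at most $m$ vertices.

The upper bound in (i) is Theorem~\ref{thm:star} with $m=k$. For the upper bound in (ii), let $G$ have no connected inseparable set of more than $m$ vertices, and take the sets $X_i$ from Theorem~\ref{thm:edges}. Let $C$ be the vertex set of a component of some $G[B_i]$, and put $y_C=\max(|C|-k,0)$. Then $y_C\leq m-k$ and $y_C\leq |C\cap X_i|$. List the vertices of $C$, starting with the at most $k$ vertices outside $X_i$. The $j$th vertex has at most $j-1$ earlier neighbours. So the number of edges of $G[C]$ meeting $X_i$ is at most
\[
k|C\cap X_i|+\sum_{k<j\leq |C|}(j-1-k)=k|C\cap X_i|+\binom{y_C}2.
\]
Summing over all components of all blocks, Theorem~\ref{thm:edges} gives $e(G)\leq\binom k2+k(n-k)+\sum_C\binom{y_C}2$. We have $\sum_C y_C\leq n-k$, so by convexity the last sum is at most $q\binom{m-k}2+\binom\ell2$.
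\end{proof}

\subsection{Application: arbitrary subgraphs of blocks}

In place of a star, one can ask for a block that contains a member of any given family $\cH$ of graphs. The threshold is then given by a Tur\'an-type quantity in which connectivity plays no part. Let $D_k(\cH)$ be the supremum of $2k-1$ and all the ratios $2e_H(X)/|X|$, where $H$ is a graph with no subgraph in $\cH$, and $X\subseteq V(H)$ is a nonempty set with $|V(H)\setminus X|=k$.

\begin{theorem}\label{thm:transfer}
Let $k\geq 2$, and suppose that $D_k(\cH)$ is finite. Then $D_k(\cH)$ is the least $d$ such that every graph $G$ of average degree at least $d$ has a block $B$ for which $G[B]$ contains a member of $\cH$.
\end{theorem}

\begin{proof}
Write $D=D_k(\cH)$. A graph $G$ of average degree at least $D$ has $n>k$ vertices. If none of its blocks contains a member of $\cH$, then Theorem~\ref{thm:edges} gives $e(G)\leq\binom k2+D(n-k)/2<Dn/2$, a contradiction.

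Conversely, the graphs built for Theorem~\ref{thm:exact}(i) have no blocks, and their average degree tends to $2k-1$. Given $H$ and $X$ as in the definition of $D$, glue $t$ copies of $H$ along the $k$ vertices outside $X$. Every block of the resulting graph lies within one copy, and the average degree tends to $2e_H(X)/|X|$ as $t\to\infty$.
\end{proof}

For example, a forest $H$ has $e_H(X)\leq |X|+k-1\leq k|X|$, with equality when $H=K_{1,k}$ and $X$ consists of its centre. So the least average degree forcing a block that contains a cycle is exactly $2k$.

\section{Proof overview}

Put $x=n-k$. We first prove that there are at least $\binom x2-\sum_i\binom{|B_i|-k}2$ separable pairs. Theorem~\ref{thm:pairs} follows by applying this to large blow-ups.

There is a natural attempt at an induction. Suppose that a set $Z$ of $k$ vertices separates the rest of the graph into sets $X$ and $Y$, of sizes $a$ and $b$. All $ab$ pairs between $X$ and $Y$ are separable, each block lies in $X\cup Z$ or in $Y\cup Z$, and
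\[
\binom x2=\binom a2+ab+\binom b2 .
\]
So we would like to add up the counts for $X\cup Z$ and $Y\cup Z$. This fails because separable pairs inside $Z$ are counted twice.

To get around this, we replace counting by dimension. We assign a vector $g_v\in\R^x$ to each vertex $v$, and consider the span of the exterior products $g_u\wedge g_v$ over all separable pairs $uv$. The identity above becomes the decomposition
\[
\Lambda^2\R^x=\Lambda^2\R^a\oplus(\R^a\wedge\R^b)\oplus\Lambda^2\R^b.
\]
The pairs between $X$ and $Y$ span the middle summand. By induction, the pairs in $Y\cup Z$ account for the last one. Now consider a separation of order $k$ whose separator contains $X$. Its two sides have $a+b$ vertices of $Y\cup Z$ between them, so their vectors in $\R^b$ satisfy many linear relations. Each relation gives a combination of separable pairs that vanishes in $\Lambda^2\R^b$, and is therefore still available for the first summand. We show that the leading terms of such combinations supply enough pairs for a second use of the induction hypothesis, on $X\cup Z$.

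Exterior products were brought into extremal combinatorics by Lov\'asz~\cite{Lovasz}, and the space that we use is closely related to Kalai's hyperconnectivity matroid~\cite{Kalai}. The leading terms just mentioned form half-graph patterns. Such patterns also appear in Devine's treatment~\cite{Devine} of graphs without blocks.

\section{Preliminaries}\label{sec:prelim}

The induction uses only the separations of a graph and not its edges, so we work in the following setting.

\begin{definition}
A \emph{split} of a finite set $V$ is a pair $(P,Q)$ of disjoint subsets of $V$ with $|V\setminus(P\cup Q)|\leq k$. Let $\cS$ be a family of splits of $V$. A pair $uv$ is \emph{crossed} if some $(P,Q)\in\cS$ has one of $u,v$ in $P$ and the other in $Q$. We write $\cross(\cS)$ for the set of crossed pairs. A set is \emph{uncrossed} if it contains no crossed pair. A \emph{block} of $\cS$ is a maximal uncrossed set with at least $k+1$ elements.
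\end{definition}

Given a graph $G$, let $\cS(G)$ consist of all splits $(P,Q)$ of $V(G)$ with no edge between $P$ and $Q$. Its crossed pairs are the separable pairs of $G$, and its blocks are the blocks of $G$.

\subsection{Ordering the blocks}

For graphs, the next lemma follows from the tree-decomposition in~\cite{CDHS}. We give a direct proof by the maximum adjacency argument of Nagamochi and Ibaraki~\cite{NI}, in the form used by Stoer and Wagner~\cite{SW}.

\begin{lemma}\label{lem:order}
The blocks of any family of splits can be ordered as $B_1,\dots,B_r$ so that $|B_i\cap(B_1\cup\dots\cup B_{i-1})|\leq k$ for every $i$.
\end{lemma}

\begin{proof}
Write $U_i=B_1\cup\dots\cup B_i$. Choose the blocks one at a time, taking $B_i$ to be a remaining block that maximises $|B_i\cap U_{i-1}|$.

Fix $i\geq 2$. By maximality of blocks, $B_{i-1}\cup B_i$ contains a crossed pair. So there is a split $(P,Q)$ in the family such that one of $B_{i-1},B_i$ meets $P$ and the other meets $Q$. Let $S=V\setminus(P\cup Q)$. Every block meets exactly one of $P$ and $Q$, and we colour it accordingly. Blocks of different colours intersect only inside $S$. Call $j\geq2$ a \emph{switch} if $B_{j-1}$ and $B_j$ have different colours. We claim that every switch $j$ satisfies
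\[
|B_j\cap U_{j-1}|\leq |S\cap U_{j-1}|.
\]
This proves the lemma, since $i$ is a switch and $|S|\leq k$.

At the first switch we have $B_j\cap U_{j-1}\subseteq S$, so the claim holds. Suppose it holds for $j$, and let $h$ be the next switch. The blocks $B_j,\dots,B_{h-1}$ all have the colour opposite to that of $B_h$, so $B_h\cap (U_{h-1}\setminus U_{j-1})\subseteq S$. The choice of $B_j$ gives $|B_h\cap U_{j-1}|\leq|B_j\cap U_{j-1}|$. Hence
\[
|B_h\cap U_{h-1}|\leq |B_j\cap U_{j-1}|+|S\cap(U_{h-1}\setminus U_{j-1})|\leq |S\cap U_{h-1}|.\qedhere
\]
\end{proof}

\subsection{Linear algebra}

The exterior square $\Lambda^2\R^d$ has dimension $\binom d2$. The product $\xi\wedge\eta$ is bilinear, and it is zero when $\xi$ and $\eta$ are linearly dependent. If $\R^{a+b}=\R^a\oplus\R^b$, then
\begin{equation}\label{eq:sum}
\Lambda^2\R^{a+b}=\Lambda^2\R^a\oplus(\R^a\wedge\R^b)\oplus\Lambda^2\R^b .
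\end{equation}
The middle summand has dimension $ab$, and is spanned by the products of a basis of $\R^a$ with a basis of $\R^b$.

A family of vectors in $\R^d$ is in \emph{general position} if every $d$ of them are linearly independent. We use the following standard facts.

\begin{fact}\label{fact:linear}
\begin{enumerate}[(i)]
\item A sufficiently small perturbation of finitely many vectors does not decrease the dimension of their span.
\item Any finite family of vectors can be put in general position by an arbitrarily small perturbation.
\item Any $d+1$ vectors in general position in $\R^d$ satisfy a linear relation in which every coefficient is nonzero.
\end{enumerate}
\end{fact}

\section{Exterior products of crossed pairs}\label{sec:exterior}

For a family of splits $\cS$, put
\[
\varphi(\cS)=\sum_{B}\binom{|B|-k}2,
\]
where $B$ ranges over the blocks of $\cS$. Only blocks with at least $k+2$ elements contribute. This section proves the following lemma.

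\begin{lemma}\label{lem:rank}
Let $\cS$ be a family of splits of a set $V$ with $|V|=k+x$, where $x\geq 1$. There are vectors $g_v\in\R^x$, for $v\in V$, such that
\[
\dim\operatorname{span}\{g_u\wedge g_v: uv\in\cross(\cS)\}\geq\binom x2-\varphi(\cS).
\]
\end{lemma}

We first define the two smaller families used in the induction. Let $X,Y\subseteq V$ be disjoint nonempty sets such that every pair between $X$ and $Y$ is crossed, with $|X|=a$, $|Y|=b$ and $a+b=x$. Identify $V$ with $\{1,\dots,k+x\}$ so that $X$ consists of the first $a$ elements and $Y$ of the last $b$ elements.

\begin{itemize}
\item $\cS_Y$ consists of the pairs $(P\setminus X,Q\setminus X)$ with $(P,Q)\in\cS$. These are splits of $V\setminus X$, a set of size $k+b$.
\item $\cS_X$ consists of the following pairs. Take $(P,Q)\in\cS$ and integers $i,j$ with $i+j=a$, $1\leq i\leq|P\setminus Y|$ and $1\leq j\leq |Q\setminus Y|$. Pair the set of the first $i$ elements of $P$ with the set of the first $j$ elements of $Q$. Since $Y$ comes last, both sets avoid $Y$. So these pairs are splits of $V\setminus Y$, a set of size $k+a$.
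\end{itemize}

Every pair crossed by $\cS_X$ or $\cS_Y$ is crossed by $\cS$. The family $\cS_X$ may cross far fewer pairs of $V\setminus Y$ than $\cS$ does, but the next lemma shows that it crosses enough of them.

\begin{lemma}\label{lem:additive}
We have $\varphi(\cS)=\varphi(\cS_X)+\varphi(\cS_Y)$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if it has at least $k+2$ elements. We claim that a large set $U\subseteq V\setminus Y$ is uncrossed in $\cS_X$ if and only if it is uncrossed in $\cS$.

One direction follows from $\cross(\cS_X)\subseteq\cross(\cS)$. For the other, suppose that $U$ meets both sides of some $(P,Q)\in\cS$. Let $u=\min(P\cap U)$ be the $i_0$th element of $P$, and let $v=\min(Q\cap U)$ be the $j_0$th element of $Q$. The elements of $P$ before $u$, and those of $Q$ before $v$, all lie in $(V\setminus Y)\setminus U$. This set has at most $a-2$ elements, so $i_0+j_0\leq a$. On the other hand, $|P\setminus Y|+|Q\setminus Y|\geq x-b=a$. We can therefore choose $i,j$ with $i+j=a$, $i_0\leq i\leq|P\setminus Y|$ and $j_0\leq j\leq|Q\setminus Y|$. The corresponding split in $\cS_X$ crosses $uv$, which proves the claim.

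Clearly a subset of $V\setminus X$ is uncrossed in $\cS_Y$ if and only if it is uncrossed in $\cS$.

A large set that is uncrossed in $\cS$ meets exactly one of $X$ and $Y$, and all its uncrossed supersets meet the same one. Hence the large blocks of $\cS$ that meet $X$ are precisely the large blocks of $\cS_X$. The remaining large blocks of $\cS$ are precisely those of $\cS_Y$.
\end{proof}

We keep only initial segments in $\cS_X$ so that each of its crossed pairs is the leading term of a relation in $\Lambda^2\R^b$.

\begin{lemma}\label{lem:relation}
Let $\beta_w\in\R^b$, for $w\in V\setminus X$, be in general position, and put $\beta_w=0$ for $w\in X$. Let $uv\in\cross(\cS_X)$. Then there are disjoint sets $P',Q'\subseteq V$ and nonzero reals $\theta_w$, for $w\in P'\cup Q'$, such that $\min P'=u$, $\min Q'=v$, every pair between $P'$ and $Q'$ is in $\cross(\cS)$, and
\[
\Big(\sum_{w\in P'}\theta_w\beta_w\Big)\wedge\Big(\sum_{w\in Q'}\theta_w\beta_w\Big)=0.
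\]
\end{lemma}

\begin{proof}
If $u\in X$ or $v\in X$, take $P'=\{u\}$, $Q'=\{v\}$ and $\theta_u=\theta_v=1$.

Suppose that $u,v\notin X$. After possibly exchanging $u$ and $v$, there is $(P,Q)\in\cS$ such that $u$ is the $i$th element of $P$ and $v$ is the $j$th element of $Q$, where $i+j\leq a$. Let
\[
W=\{w\in P:w\geq u\}\cup\{w\in Q:w\geq v\}.
\]
Then $|W|\geq x-(a-2)=b+2$, and $W$ is disjoint from $X$ because $X$ comes first. Choose a set $W'\subseteq W$ of size $b+1$ containing $u$ and $v$, and put $P'=P\cap W'$ and $Q'=Q\cap W'$. By Fact~\ref{fact:linear}(iii), there are nonzero reals $\theta_w$ with $\sum_{w\in W'}\theta_w\beta_w=0$. The two sums in the statement are then negatives of each other, so their product is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
We use induction on $x$. If $x=1$, there is nothing to prove. If no pair is crossed, then $V$ is the only block and $\varphi(\cS)=\binom x2$, so again any vectors will do.

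Otherwise $x\geq2$, and some split in $\cS$ has two nonempty sides. Their total size is at least $x$, so by taking subsets we obtain $X$ and $Y$ as above, with $1\leq a,b<x$. Apply the induction hypothesis to $\cS_X$ and $\cS_Y$. This gives vectors $\alpha_w\in\R^a$, for $w\in V\setminus Y$, and $\beta_w\in\R^b$, for $w\in V\setminus X$, such that the spaces
\[
L_X=\operatorname{span}\{\alpha_u\wedge\alpha_v:uv\in\cross(\cS_X)\},\qquad
L_Y=\operatorname{span}\{\beta_u\wedge\beta_v:uv\in\cross(\cS_Y)\}
\]
satisfy
\begin{equation}\label{eq:induction}
\dim L_X\geq\binom a2-\varphi(\cS_X),\qquad \dim L_Y\geq\binom b2-\varphi(\cS_Y).
\end{equation}
By Fact~\ref{fact:linear}(i) and (ii), we may assume that both families of vectors are in general position. Put $\alpha_w=0$ for $w\in Y$ and $\beta_w=0$ for $w\in X$. Recall that the elements of $V$ are positive integers. For a small $\varepsilon>0$, define
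\[
g_w=(\varepsilon^w\alpha_w,\beta_w)\in\R^a\oplus\R^b,
\qquad L=\operatorname{span}\{g_u\wedge g_v:uv\in\cross(\cS)\}.
\]
We consider the three summands of~\eqref{eq:sum} in turn.

\medskip\noindent\emph{The middle summand.} The vectors $g_u$ with $u\in X$ form a basis of $\R^a$, and the vectors $g_v$ with $v\in Y$ form a basis of $\R^b$. All pairs between $X$ and $Y$ are crossed, so $L$ contains $\R^a\wedge\R^b$.

\medskip\noindent\emph{The first summand.} For each $uv\in\cross(\cS_X)$, fix $P'$, $Q'$ and $\theta$ as in Lemma~\ref{lem:relation}. These do not depend on $\varepsilon$. By bilinearity,
\[
\Big(\sum_{w\in P'}\theta_wg_w\Big)\wedge\Big(\sum_{w\in Q'}\theta_wg_w\Big)\in L .
\]
The component of this element in $\Lambda^2\R^b$ is zero, and its middle component lies in $L$. Hence its component in $\Lambda^2\R^a$ also lies in $L$. As $u=\min P'$ and $v=\min Q'$, that component is
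\[
\Big(\sum_{w\in P'}\theta_w\varepsilon^w\alpha_w\Big)\wedge\Big(\sum_{w\in Q'}\theta_w\varepsilon^w\alpha_w\Big)
=\theta_u\theta_v\,\varepsilon^{u+v}\big(\alpha_u\wedge\alpha_v+O(\varepsilon)\big).
\]
So $L\cap\Lambda^2\R^a$ contains a vector of the form $\alpha_u\wedge\alpha_v+O(\varepsilon)$ for every $uv\in\cross(\cS_X)$. By Fact~\ref{fact:linear}(i), we can choose $\varepsilon$ small enough that $\dim(L\cap\Lambda^2\R^a)\geq\dim L_X$.

\medskip\noindent\emph{The last summand.} The projection from $L$ to $\Lambda^2\R^b$ sends $g_u\wedge g_v$ to $\beta_u\wedge\beta_v$, so its image contains $L_Y$. Its kernel contains $(L\cap\Lambda^2\R^a)\oplus(\R^a\wedge\R^b)$.

\medskip
Combining these with~\eqref{eq:induction} and Lemma~\ref{lem:additive} gives
\[
\dim L\geq\dim L_X+ab+\dim L_Y\geq\binom a2+ab+\binom b2-\varphi(\cS)=\binom x2-\varphi(\cS).\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

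We prove Theorem~\ref{thm:pairs} for arbitrary families of splits. The statement in the introduction is the case $\cS=\cS(G)$.

\begin{theorem}\label{thm:splits}
Let $\cS$ be a family of splits of a set $V$ of size $n\geq k$, with blocks $B_1,\dots,B_r$. Then
\[
|\cross(\cS)|\geq\frac12\Big((n-k)^2-\sum_{i=1}^r(|B_i|-k)^2\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $n>k$. For a positive integer $t$, let $\cS_t$ consist of the pairs $(P\times[t],Q\times[t])$ with $(P,Q)\in\cS$. These are splits of $V\times[t]$, with $kt$ in place of $k$, and they cross exactly $t^2|\cross(\cS)|$ pairs. A subset of $V\times[t]$ is uncrossed if and only if its projection to $V$ is uncrossed. So the blocks of $\cS_t$ are the sets $B_i\times[t]$.

The dimension in Lemma~\ref{lem:rank} is at most the number of crossed pairs. Applying that lemma to $\cS_t$, with parameter $kt$, gives
\[
t^2|\cross(\cS)|\geq\binom{t(n-k)}2-\sum_{i=1}^r\binom{t(|B_i|-k)}2 .
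\]
Divide by $t^2$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Order the blocks as in Lemma~\ref{lem:order}, and put $x=n-k$ and $s_i=|B_i|-k$. By that lemma we can choose sets $X_i\subseteq B_i\setminus(B_1\cup\dots\cup B_{i-1})$ with $|X_i|=s_i$. They are pairwise disjoint. If $r\geq1$, they all avoid the $k$ vertices of $B_1\setminus X_1$. Hence $\sum_is_i\leq x$.

Let $\Pi_i$ be the set of pairs of vertices of $B_i$ with at least one vertex in $X_i$. Then
\[
|\Pi_i|=\binom{s_i}2+ks_i=\frac{s_i^2}2+\Big(k-\frac12\Big)s_i .
\]
Exactly $e_i:=e_{G[B_i]}(X_i)$ of these pairs are edges. A pair in $\Pi_i$ is not contained in any earlier block, so the sets $\Pi_i$ are pairwise disjoint. They contain no separable pair, and every separable pair is a non-edge. By Theorem~\ref{thm:pairs}, the number of non-edges of $G$ is therefore at least
\[
\frac12\Big(x^2-\sum_is_i^2\Big)+\sum_i\big(|\Pi_i|-e_i\big)=\frac{x^2}2+\Big(k-\frac12\Big)\sum_is_i-\sum_ie_i .
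\]
Subtracting this from $\binom n2=\binom k2+(k-\frac12)x+\frac{x^2}2$ gives
\[
e(G)\leq\binom k2+\sum_ie_i+\Big(k-\frac12\Big)\Big(x-\sum_is_i\Big).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\subsubsection*{Minimum degree}
The minimum degree half of Problem~\ref{prob:connected} remains open, as does the problem of finding the minimum degree that forces a block~\cite[Problem 2]{CDHH}. The latter was recently solved for $4$-blocks in~\cite{FourBlock}. For $k\geq 2$ there are graphs with no block and minimum degree $\lfloor 3k/2-1\rfloor$, and this is best possible among $k$-connected graphs~\cite{CDHH}. A positive answer to the following would settle both problems.

\begin{problem}
Does every graph of minimum degree greater than $3k/2-1$ have a connected inseparable set of at least $k+1$ vertices?
\end{problem}

\subsubsection*{Other trees}
The star in Theorem~\ref{thm:star} cannot be replaced by an arbitrary tree with $m$ edges. For $m\geq 3$, join a clique $X$ of order $p=\lfloor(m-1)/2\rfloor$ completely to $k$ independent vertices. This graph has no path with $m$ edges. By Theorem~\ref{thm:transfer}, forcing such a path inside a block requires average degree at least $2k+p-1$. This exceeds $m+k-1$ when, for instance, $m=k\geq3$.

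\begin{problem}
Determine $D_k(\{T\})$ for every tree $T$.
\end{problem}

\subsubsection*{Directed graphs}
Theorem~\ref{thm:splits} also applies to a digraph, using the splits $(P,Q)$ with no arc from $P$ to $Q$. The uncrossed sets are then the sets whose surviving vertices stay in one strong component whenever at most $k$ vertices are deleted. Every crossed pair misses at least one of its two arcs, and Lemma~\ref{lem:order} gives $\sum_i(|B_i|-k)\leq n-k$. So if $m,n\geq k$ and an $n$-vertex digraph has no such set of more than $m$ vertices, then it has at most
\[
n(n-1)-\frac{(n-k)(n-m)}2
\]
arcs. This is attained when $m>k$ and $m-k$ divides $n-k$. Start from the complete digraph, partition $n-k$ of its vertices into a sequence of classes of size $m-k$, and delete all arcs from later classes to earlier ones.

\begin{thebibliography}{99}

\bibitem{CDHH} J.~Carmesin, R.~Diestel, M.~Hamann and F.~Hundertmark. $k$-Blocks: a connectivity invariant for graphs. \emph{SIAM J. Discrete Math.} 28 (2014), 1876--1891. Problem numbers refer to arXiv:1305.4557.

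\bibitem{CDHS} J.~Carmesin, R.~Diestel, F.~Hundertmark and M.~Stein. Connectivity and tree structure in finite graphs. \emph{Combinatorica} 34 (2014), 11--46.

\bibitem{Devine} Devine. A sharp edge bound for graphs without $k$-blocks. Preprint, arXiv:2612.22879, 2026.

\bibitem{Kalai} G.~Kalai. Hyperconnectivity of graphs. \emph{Graphs Combin.} 1 (1985), 65--79.

\bibitem{Lovasz} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{Mader72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader78} W.~Mader. \"Uber $n$-fach zusammenh\"angende Eckenmengen in Graphen. \emph{J. Combin. Theory Ser. B} 25 (1978), 74--93.

\bibitem{NI} H.~Nagamochi and T.~Ibaraki. Computing edge-connectivity in multigraphs and capacitated graphs. \emph{SIAM J. Discrete Math.} 5 (1992), 54--66.

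\bibitem{SW} M.~Stoer and F.~Wagner. A simple min-cut algorithm. \emph{J. ACM} 44 (1997), 585--591.

\bibitem{Weissauer} D.~Wei{\ss}auer. On the block number of graphs. arXiv:1702.04245, 2017.

\bibitem{FourBlock} The minimum-degree threshold for a $4$-block. Preprint, arXiv:2612.39459, 2026.

\end{thebibliography}

\end{document}
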